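\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator{\supp}{supp}
\newtheorem{Def}{Definition}
\newtheorem{Ass}[Def]{Assumption}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\theoremstyle{definition}
\newtheorem{Rmk}{Remark}
\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}

\title{A short proof of the existence of modified wave operators for long-range Schr\"odinger equations on scattering manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Itozaki's theorem on modified wave operators for long-range perturbations on a manifold with an asymptotically conic end. After a rescaling, a single Cauchy problem, estimated by Gronwall's inequality, yields an exact solution of the Hamilton--Jacobi equation for all nonzero momenta. The wave operators are then obtained by integration by parts, with no stationary phase expansion. The theorem is proved in its original generality.
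\end{abstract}

\section{Introduction}

This paper gives an elementary, self-contained proof of the theorem of Itozaki \cite{It12} that modified wave operators exist for long-range Schr\"odinger equations on scattering manifolds. The proof includes the construction of the modifier. The setting is the two-space formulation of Ito and Nakamura \cite{IN10} (see also Kato \cite{Ka67}), which we now recall.

The smooth $n$-dimensional manifold $M$ is the union of a relatively compact part and an end $M_\infty\cong(0,\infty)\times\del M\ni(r,\theta)$. Here $\del M$ is a closed manifold, and the two parts overlap only in $r<1/2$. Let $m(\theta)d\theta$ and $G\,dx$ be smooth positive densities on $\del M$ and $M$ with $G\,dx=r^{n-1}m(\theta)\,dr\,d\theta$ for $r>1/2$, and put $\cH=L^2(M,G\,dx)$. All estimates refer to a finite atlas of $\del M$. Refining it if necessary, we arrange that each chart has as its image the ball $B_3\subset\R^{n-1}$ of radius $3$, that it extends to a larger ball, and that the copies of $B_1$ cover $\del M$.

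We consider a formally self-adjoint elliptic operator $P_0$ of order two on $\cH$, with smooth coefficients, which for $r>1$ is given by
\[
P_0=-\frac12G^{-1}\del_\mu Gg^{\mu\nu}\del_\nu,\qquad
(g^{\mu\nu})=\begin{pmatrix}1+a_1& r^{-1}a_2\\ r^{-1}\,{}^ta_2& r^{-2}a_3\end{pmatrix}.
\]
Here $\del_0=\del_r$, $\del_\mu=\del_{\theta_\mu}$ for $1\le\mu\le n-1$, and repeated indices are summed. The tensors $a_1,a_2,a_3$ are real and smooth, and $a_3$ is symmetric. The perturbation is $V=V^L+V^S$, where $V^L$ is a real smooth function supported in $r>1$, and $V^S=\sum V_{l\alpha}\del_r^l\del_\theta^\alpha$ is a differential operator of finite order on $M_\infty$.

\begin{Ass}\label{ass}
There is $\epsilon\in(0,1)$ such that, for $r>1$ and all $l,\alpha$,
\begin{equation}\label{LR}
|\del_r^l\del_\theta^\alpha(a_1,a_2,V^L)|\le C_{l\alpha}r^{-\epsilon-l},\qquad
|\del_r^l\del_\theta^\alpha a_3|\le C_{l\alpha}r^{-l}.
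\end{equation}
In each chart, every coefficient of $V^S$ satisfies
\begin{equation}\label{S1}
\int|V_{l\alpha}|^2(1+r)^{-N}G\,dx<\infty\quad\text{for some }N,
\end{equation}
and almost every point of $(0,\infty)\times\del M$ has a neighborhood $\mathcal O$ with
\begin{equation}\label{S2}
\int_1^\infty\Bigl(\int_{\mathcal O}|V_{l\alpha}(tv,\theta)|^2\,dv\,m(\theta)d\theta\Bigr)^{1/2}t^{(1-\epsilon)|\alpha|}\,dt<\infty .
\end{equation}
\end{Ass}

The reference system is
\[
M_f=\R\times\del M,\qquad \cH_f=L^2(M_f,dr\,m(\theta)d\theta),\qquad P_f=-\tfrac12\del_r^2 .
\]
Fix a real $j\in C^\infty(\R)$ which vanishes on $(-\infty,1/2]$ and equals $1$ on $[1,\infty)$. The bounded operator $J:\cH_f\to\cH$ is given by $Ju=r^{-(n-1)/2}j(r)u$ on $M_\infty$ and $Ju=0$ elsewhere. We write $\hat u(\rho,\theta)=\mathcal Fu(\rho,\theta)=\int e^{-ir\rho}u(r,\theta)\,dr$, and $\cH_f^\pm$ is the space of $u\in\cH_f$ with $\hat u$ supported in $\pm\rho\ge0$.

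The classical Hamiltonian is $h=\frac12\rho^2+\tilde h$, where
\[
\tilde h(r,\theta,\rho,\omega)=\frac12a_1\rho^2+\frac{\rho}{r}\,a_2\cdot\omega+\frac1{2r^2}\,a_3\omega\cdot\omega+V^L\qquad(r\ge2).
\]
Its values for bounded $r$ play no role, and we extend $\tilde h$ smoothly to $T^*M_f$ so that it vanishes for $r\le1$.

\begin{Def}\label{mod}
A \emph{modifier} is a real smooth function $S(t,\rho,\theta)$ on $\R\times(\R\setminus\{0\})\times\del M$ with the following property. For each compact $\Lambda\subset\R\setminus\{0\}$ there is $T_\Lambda$ such that, for $|t|\ge T_\Lambda$ and $(\rho,\theta)\in\Lambda\times\del M$,
\begin{gather}
\del_tS=h(\del_\rho S,\theta,\rho,-\del_\theta S)\qquad\text{if }t\rho>0,\label{HJ}\\
|\del_\rho^l\del_\theta^\alpha(S-\tfrac12t\rho^2)|\le C_{l\alpha\Lambda}|t|^{1-\epsilon}\qquad\text{for all }l,\alpha.\label{Sest}
\end{gather}
\end{Def}

The result to be proved is the following.

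\begin{Thm}[Itozaki]\label{main}
Suppose Assumption \ref{ass}. Then a modifier exists. Suppose also that $P_0+V$, with domain $\mathcal D=J\mathcal F^{-1}C_0^\infty(M_f)$, has a self-adjoint extension $H$. Then for every modifier $S$ the limits
\[
\Omega_\pm=\slim_{t\to\pm\infty}e^{itH}Je^{-iS(t,D_r,\theta)}
\]
exist on $\cH_f$. The operator $\Omega_\pm$ is isometric on $\cH_f^\pm$, vanishes on $\cH_f^\mp$, and satisfies $e^{isH}\Omega_\pm=\Omega_\pm e^{isP_f}$ for all $s\in\R$.
\end{Thm}

\begin{Rmk}
Assumption \ref{ass} is the admissibility condition of \cite{It12}, where $\epsilon<1$ is expressed by the requirement $\mu_S=1-\epsilon>0$. The properties \eqref{HJ} and \eqref{Sest} are those asserted for the function $S$ constructed there. Thus Theorem \ref{main} applies to that function as well as to ours.
\end{Rmk}

Modified wave operators originate with Dollard \cite{Do64}. For general long-range potentials on $\R^n$, Buslaev and Matveev \cite{BM70} took an approximate solution of the Hamilton--Jacobi equation as the phase, and H\"ormander \cite{Ho76} took an exact one. The book of Derezi\'nski and G\'erard \cite{DG97} gives a systematic account. Nakamura \cite{Na14} carried H\"ormander's argument over to the lattice, working on a fixed energy interval and using stationary phase. Ito and Skibsted \cite{IS19} proved existence and completeness of long-range wave operators on a large class of manifolds with ends, for bounded potentials and with a different comparison dynamics.

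The only earlier proof of Theorem \ref{main} known to us is that of \cite{It12}. It solves a two-point boundary value problem for the trajectories in weighted Banach spaces, with separate decay rates for $r,\theta,\rho,\omega$. It transfers the estimates to time-independent forces and then to the initial value problem, and it patches together infinitely many local solutions of \eqref{HJ}. The quantum part rests on a Morse lemma with parameters and the stationary phase expansion. We need none of these steps.

In Section \ref{traj} we give the same weight $t^{1-\epsilon/2}$ to $r-t\rho$ and to $\omega$. Hamilton's equations then consist of a linear damping term and a perturbation which is integrable in time with all its derivatives, so Gronwall's inequality gives every estimate. A cut-off to $1/\log t\lesssim\rho\lesssim\log t$ makes the estimates uniform in $\rho$. Consequently, in Section \ref{sol}, one Cauchy problem produces the modifier for all momenta.

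In Section \ref{proof} we use the Cook--Kuroda method \cite{Co57,Ku59}. By \eqref{HJ}, the main error term is divisible by $r-\del_\rho S$, which is the derivative of the phase. One integration by parts removes this factor, and van der Corput's bound for what remains is integrable.

Several ingredients are borrowed. The exponent $1-\epsilon/2$ for $\omega$, and the recovery of the sharp bound \eqref{Sest} from the equation itself, appear in \cite{It12}. Solving the Hamilton--Jacobi equation along characteristics which start at a large time is the method of \cite{Ho76}; see also \cite{Na14}. Our cut-off is a momentum version of the logarithmic cut-off in position of Kitada and Yajima \cite{KY82}; see also \cite{Ki06}. The integration by parts expresses the identity $(r-\del_\rho S(t,D_r,\theta))e^{-iS}=e^{-iS}r$, whose Euclidean form is a standard tool \cite{Si90,DG97}. Our contribution is to combine these with the common rescaling so that the steps listed above become unnecessary.

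\medskip
\noindent\textbf{Notations.}
We put $\gamma=1-\epsilon/2$. Constants may change from line to line. For a function $b$ of $\rho\in\Lambda$ and of other variables, $|b|_N=\max_{l\le N}\sup_{\rho\in\Lambda}|\del_\rho^lb|$, the other variables being fixed.

\section{Classical mechanics}

The aim of this section is to construct a modifier.

\subsection{Classical trajectories in rescaled variables}\label{traj}

All the information we need about $\tilde h$ is carried by the function
\[
k_t(v,\theta,\rho,\xi)=t^\epsilon\,\tilde h(tv,\theta,\rho,t^\gamma\xi).
\]

\begin{Lem}\label{scale}
For each multi-index $\beta$ there are $C_\beta$ and $N_\beta$ such that
\[
|\del^\beta_{v,\theta,\rho,\xi}k_t|\le C_\beta(1+v^{-1}+|\rho|+|\xi|)^{N_\beta}\qquad(t\ge1,\ tv\ge2).
\]
\end{Lem}

\begin{proof}
With all coefficients evaluated at $(tv,\theta)$,
\[
k_t=\frac{\rho^2}{2}(t^\epsilon a_1)+t^{-\epsilon/2}\frac{\rho}{v}(t^{\epsilon}a_2)\cdot\xi+\frac1{2v^2}a_3\xi\cdot\xi+t^\epsilon V^L .
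\]
By \eqref{LR}, the derivative $\del_v^l\del_\theta^\alpha$ of $t^\epsilon a_1$, $t^\epsilon a_2$ or $t^\epsilon V^L$ is $O(v^{-\epsilon-l})$, and that of $a_3$ is $O(v^{-l})$, uniformly in $t$.
\end{proof}

Let $Y=\R\times\del M$, with points $y=(\rho,\theta)$ and covectors $p=(p_\rho,p_\theta)$. For $t\ge3$ set
\[
\chi_t(\rho)=j(\rho\log t)\,j(\rho^{-1}\log t)\quad(\rho>0),\qquad\chi_t(\rho)=0\quad(\rho\le0).
\]
This smooth function equals $1$ on $[1/\log t,\log t]$ and is supported in $[1/(2\log t),2\log t]$. Each of its $\rho$-derivatives is bounded by a constant times a power of $\log t$. We define a Hamiltonian on $T^*Y$ by
\[
K(t,y,p)=\chi_t(\rho)\,\tilde h(t\rho+p_\rho,\theta,\rho,-p_\theta).
\]
Where $\chi_t=1$, equation \eqref{HJ} for $S=\frac12t\rho^2+W$ is the same as
\begin{equation}\label{HJW}
\del_tW=K(t,y,\del_yW).
\end{equation}
In the variable $\eta=t^{-\gamma}p$ we have $K=t^{-\epsilon}q_t(y,\eta)$, where
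\[
q_t(y,\eta)=\chi_t(\rho)\,k_t(\rho+t^{-\epsilon/2}\eta_\rho,\theta,\rho,-\eta_\theta).
\]
If $|\eta|\le1$ and $t$ is large, then $\rho+t^{-\epsilon/2}\eta_\rho\ge1/(4\log t)$ on $\supp\chi_t$. By Lemma \ref{scale}, each derivative of $q_t$ then grows at most like a power of $\log t$. In particular there is $T_0$ such that, for all $\beta$,
\begin{equation}\label{q}
|\del_{y,\eta}^\beta q_t|\le C_\beta t^{\epsilon/4}\qquad(t\ge T_0,\ y\in Y,\ |\eta|\le1).
\end{equation}

\begin{Prop}\label{flow}
If $T$ is large enough, the solution $(y,p)(t,y_0)$ of
\begin{equation}\label{Ham}
\dot y=-\del_pK,\qquad\dot p=\del_yK,\qquad(y,p)|_{t=T}=(y_0,0)
\end{equation}
exists for all $t\ge T$ and $y_0\in Y$, and each $y(t,\cdot)$ is a diffeomorphism of $Y$. The one-form $\sigma_t$ on $Y$ defined by $\sigma_t(y(t,y_0))=t^{-\gamma}p(t,y_0)$ satisfies $|\sigma_t|\le1$ and $|\del_y^\beta\sigma_t|\le C_\beta$ for all $\beta$, uniformly in $t\ge T$.
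\end{Prop}

\begin{proof}
The constants below are independent of $T\ge T_0$. We work in a chart, with $y_0\in\R\times B_2$. Since $\epsilon+\gamma=1+\epsilon/2$, the problem \eqref{Ham} for $z=(y,\eta)$ reads
\begin{equation}\label{inteq}
z(t)=(y_0,0)+\int_T^t\Bigl(-\del_\eta q_s,\ (s/t)^\gamma\,\del_yq_s\Bigr)(z(s))\,s^{-1-\epsilon/2}\,ds .
\end{equation}
By \eqref{q} and $s/t\le1$, the integrand and each of its $z$-derivatives are $O(s^{-1-\epsilon/4})$ as long as $y\in\R\times B_3$ and $|\eta|\le1$. Hence
\begin{equation}\label{close}
|z(t)-(y_0,0)|\le CT^{-\epsilon/4}.
\end{equation}
For large $T$ the solution therefore stays in a compact part of this region and exists for all $t\ge T$. Moreover $|\eta|\le1$ in every chart.

Apply $\del_{y_0}^\beta$ to \eqref{inteq}, where $|\beta|\ge1$. If the derivatives of $z$ of orders $1,\dots,|\beta|-1$ are bounded, the chain rule gives
\[
|\del_{y_0}^\beta z(t)|\le C_\beta+C\int_T^ts^{-1-\epsilon/4}|\del_{y_0}^\beta z(s)|\,ds .
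\]
By Gronwall's inequality and induction, every $\del_{y_0}^\beta z$ with $|\beta|\ge1$ is bounded uniformly in $t$ and $y_0$. Inserting the bound for $|\beta|=1$ in the derivative of \eqref{inteq}, we get $\|\del_{y_0}y-\mathrm{Id}\|\le CT^{-\epsilon/4}\le1/2$ for large $T$.

Let $y_1\in Y$, and take a chart in which $y_1\in\R\times B_1$. By \eqref{close}, for large $T$ every solution $y_0\in Y$ of $y(t,y_0)=y_1$ lies in the closed unit ball about $y_1$ in this chart. The map $y_0\mapsto y_1+y_0-y(t,y_0)$ is a contraction of that ball into itself, so there is exactly one solution. By the implicit function theorem it is smooth in $(t,y_1)$. Its $y_1$-derivatives are uniformly bounded, because $\|(\del_{y_0}y)^{-1}\|\le2$. The bounds on $\sigma_t$ now follow from the chain rule.
\end{proof}

\subsection{A global solution to the Hamilton--Jacobi equation}\label{sol}

Since $h$ is even in $(\rho,\omega)$, both \eqref{HJ} and \eqref{Sest} are preserved by the time reversal
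\begin{equation}\label{rev}
S\mapsto\check S,\qquad\check S(t,\rho,\theta)=-S(-t,-\rho,\theta).
\end{equation}

\begin{Thm}\label{exist}
There is a modifier $S\in C^\infty(\R\times Y)$. It equals $\frac12t\rho^2$ for $t\rho\le0$, and so solves the Hamilton--Jacobi equation there too.
\end{Thm}

\begin{proof}
Fix $T$ as in Proposition \ref{flow}, and define $W$ on $[T,\infty)\times Y$ by the action along the trajectories:
\[
W(t,y(t,y_0))=w(t,y_0):=\int_T^t(K+p\cdot\dot y)\,ds .
\]
By \eqref{Ham},
\[
\del_t(\del_{y_0}w-p\cdot\del_{y_0}y)=(\del_yK-\dot p)\cdot\del_{y_0}y+(\del_pK+\dot y)\cdot\del_{y_0}p=0 .
\]
The expression in parentheses on the left vanishes at $t=T$, hence always. Thus $\del_yW=p$ along the trajectories, and $\del_tW=\dot w-p\cdot\dot y=K$. So $W$ solves \eqref{HJW}, and
\begin{equation}\label{Wint}
W(t,y)=\int_T^ts^{-\epsilon}q_s(y,\sigma_s(y))\,ds .
\end{equation}
In particular $W=0$ for $\rho\le0$.

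Let $\Lambda\subset(0,\infty)$ be compact. For large $t$ we have $\chi_t=1$ near $\Lambda$, so $\frac12t\rho^2+W$ satisfies \eqref{HJ} on $\Lambda\times\del M$. On this set, Lemma \ref{scale} and Proposition \ref{flow} show that each $y$-derivative of $q_s(y,\sigma_s(y))$ is bounded uniformly in $s$. As $\epsilon<1$, \eqref{Wint} gives $|\del_y^\beta W|\le C_{\beta\Lambda}t^{1-\epsilon}$ there.

Finally put $S=\frac12t\rho^2+j(t/(2T))W$ for $t\ge0$, the last term being zero for $t\le T$, and extend $S$ to $t<0$ by requiring $\check S=S$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Theorem \ref{exist} is the first assertion of Theorem \ref{main}. From now on $S$ is an arbitrary modifier. We begin by reducing the existence of the limits to three estimates.

\begin{proof}[\bf Reduction of the proof]
It is enough to treat $t\to+\infty$. Indeed, complex conjugation $\mathcal C$ preserves $\mathcal D$, commutes with $J$ and $P_f$, and exchanges $\cH_f^+$ and $\cH_f^-$. The operator $H'=\mathcal CH\mathcal C$ satisfies the hypotheses of the theorem with the same $h$, the function $\check S$ of \eqref{rev} is a modifier, and
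\[
\mathcal C\,e^{itH}Je^{-iS(t,D_r,\theta)}\,\mathcal C=e^{-itH'}Je^{-i\check S(-t,D_r,\theta)} .
\]

Next, it is enough to consider $u$ with $\hat u\in C_0^\infty(M_f)$ and $\supp\hat u\subset\Lambda\times U$, where
\begin{itemize}
\item $\Lambda$ and $I$ are compact intervals in $\R\setminus\{0\}$, with $\Lambda$ in the interior of $I$, and $U$ is an open subset of a chart;
\item if $I\subset(0,\infty)$, then \eqref{S2} holds with $\mathcal O=I\times U$ for all $l,\alpha$.
\end{itemize}
For the interiors of such sets $\Lambda\times U$ cover an open set of full measure. By a partition of unity, the functions $u$ with $\pm I\subset(0,\infty)$ therefore span a dense subspace of $\cH_f^\pm$, and the operators $e^{itH}Je^{-iS(t,D_r,\theta)}$ are uniformly bounded.

Fix such a $u$. For a smooth amplitude $b$ supported in $\rho\in\Lambda$, which may also depend on $(t,r,\theta)$, write
\[
\cI[b]=\frac1{2\pi}\int e^{i\Phi}b\,d\rho,\qquad\Phi=r\rho-S(t,\rho,\theta).
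\]
Then $\psi_t:=e^{-iS(t,D_r,\theta)}u=\cI[\hat u]$ is a smooth function of $t$ with values in the Schwartz space of $M_f$, and $J\psi_t\in\mathcal D$. By \eqref{LR} and \eqref{S1}, $HJ\psi_t$ is continuous in $\cH$. Hence $e^{itH}J\psi_t$ is continuously differentiable, with derivative $ie^{itH}E_t$, where
\[
E_t=(HJ-iJ\del_t)\psi_t .
\]
So $e^{itH}J\psi_t$ converges if $\|E_t\|$ is integrable near $t=\infty$.

Suppose $I\subset(0,\infty)$. Let $F_t$ be the indicator function of $\{r/t\in I\}$, and put $L=r^{(n-1)/2}P_0r^{-(n-1)/2}$ for $r>1$. For large $t$,
\begin{equation}\label{split}
E_t=JF_t(L+V^L-i\del_t)\psi_t+F_tV^SJ\psi_t+(1-F_t)E_t .
\end{equation}
We call these the long-range, short-range and outer terms, and we shall show that each has integrable norm. When $I\subset(-\infty,0)$ we shall see directly that $J\psi_t\to0$.
\end{proof}

The long-range term is handled by the following estimate.

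\begin{Prop}\label{key}
If $I\subset(0,\infty)$, then for large $t$, $r/t\in I$ and $\theta\in\del M$,
\[
|(L+V^L-i\del_t)\psi_t(r,\theta)|\le Ct^{-3/2-\epsilon}.
\]
\end{Prop}

The set $\{r/t\in I\}\subset M_f$ has measure $O(t)$, so the long-range term has norm $O(t^{-1-\epsilon})$. The proposition, and the estimates of the other two terms, come from one standard lemma.

\begin{Lem}\label{osc}
For large $t$, uniformly in $(r,\theta)$,
\begin{align}
&\cI[(r-\del_\rho S)b]=i\,\cI[\del_\rho b],\label{ibp}\\
&|\cI[b]|\le Ct^{-1/2}|b|_1,\label{vdc}\\
&|\cI[b]|\le C_N(t+|r|)^{-N}|b|_N\qquad\text{for all $N$, if }r/t\notin I.\label{ns}
\end{align}
\end{Lem}

\begin{proof}
Primes denote $\rho$-derivatives. Since $\Phi'=r-\del_\rho S$, \eqref{ibp} is an integration by parts.

The bound \eqref{vdc} is van der Corput's. By \eqref{Sest}, $\Phi''\le-t/2$ on $\Lambda$. So $\{\rho\in\Lambda:|\Phi'|\le t^{1/2}\}$ is empty or an interval of length at most $4t^{-1/2}$, and contributes at most $Ct^{-1/2}|b|_0$. The rest of $\Lambda$ consists of at most two intervals, on each of which $1/\Phi'$ is monotone and bounded by $t^{-1/2}$ in absolute value. On such an interval, integration by parts gives
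\[
\Bigl|\int e^{i\Phi}b\,d\rho\Bigr|\le2\sup\Bigl|\frac b{\Phi'}\Bigr|+\int\Bigl|\frac{b'}{\Phi'}\Bigr|d\rho+|b|_0\int\Bigl|\Bigl(\frac1{\Phi'}\Bigr)'\Bigr|d\rho\le Ct^{-1/2}|b|_1 .
\]

If $r/t\notin I$ and $\rho\in\Lambda$, then $|\Phi'|\ge|r-t\rho|-Ct^{1-\epsilon}\ge(t+|r|)/C$, while the higher $\rho$-derivatives of $\Phi$ are $O(t)$. Integrating by parts $N$ times gives \eqref{ns}.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{key}]
Put $\kappa_0=(n-1)/(2r)$ and $\kappa_\mu=0$ for $\mu\ge1$. Then
\[
L=-\tfrac12m^{-1}(\del_\mu+\kappa_\mu)\,mg^{\mu\nu}(\del_\nu-\kappa_\nu)=-\tfrac12g^{\mu\nu}\del_\mu\del_\nu+c^\nu\del_\nu+c .
\]
The first order terms containing $\kappa$ cancel, so that
\[
c^\nu=-\tfrac12m^{-1}\del_\mu(mg^{\mu\nu}),\qquad c=\tfrac12m^{-1}\del_\mu(mg^{\mu0}\kappa_0)+\tfrac12g^{00}\kappa_0^2 .
\]
By \eqref{LR}, for $\mu,\nu\ge1$,
\begin{equation}\label{coef}
g^{0\nu},\ c^0=O(r^{-1-\epsilon}),\qquad g^{\mu\nu},\ c^\nu,\ c=O(r^{-2}).
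\end{equation}
Differentiation under the integral sign gives
\begin{gather}
(L+V^L-i\del_t)\psi_t=\cI\bigl[\bigl(h(r,\theta,\rho,-\del_\theta S)-\del_tS\bigr)\hat u+R\bigr],\label{wkb}\\
R=-ig^{\mu\nu}(\del_\mu\Phi)\del_\nu\hat u-\tfrac i2g^{\mu\nu}(\del_\mu\del_\nu\Phi)\hat u+ic^\nu(\del_\nu\Phi)\hat u+L\hat u .\notag
\end{gather}
Here $\del_0\hat u=0$, $\del_0\Phi=\rho$ and $\del_0\del_\nu\Phi=0$ for all $\nu$. Thus, apart from factors $\rho$ and $\del_\theta^\alpha\hat u$, each term of $R$ is either a coefficient from the first group in \eqref{coef}, or a coefficient from the second group times at most one factor $\del_\theta^\alpha S$ with $\alpha\ne0$. By \eqref{Sest} we obtain $|R|_1\le Ct^{-1-\epsilon}$ for $r/t\in I$.

For the other part of the amplitude, put $v_t=t^{-1}\del_\rho S$ and $\xi_t=-t^{-\gamma}\del_\theta S$. By \eqref{Sest}, for $\rho\in\Lambda$ and large $t$ we have $v_t\in I$, and $|v_t|_N+|\xi_t|_N\le C_N$. Equation \eqref{HJ} becomes
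\begin{equation}\label{HJk}
\del_tS=\tfrac12\rho^2+t^{-\epsilon}k_t(v_t,\theta,\rho,\xi_t),
\end{equation}
and $h(r,\theta,\rho,-\del_\theta S)$ is the same expression with $r/t$ in place of $v_t$. Therefore
\begin{gather*}
h(r,\theta,\rho,-\del_\theta S)-\del_tS=(r-\del_\rho S)B,\\
B=t^{-1-\epsilon}\int_0^1(\del_vk_t)\bigl(sr/t+(1-s)v_t,\theta,\rho,\xi_t\bigr)\,ds .
\end{gather*}
The first argument of $\del_vk_t$ lies in $I$, so $|B|_2\le Ct^{-1-\epsilon}$ by Lemma \ref{scale}. By \eqref{ibp}, the right-hand side of \eqref{wkb} equals $\cI[i\del_\rho(B\hat u)+R]$. By \eqref{vdc}, this is $O(t^{-3/2-\epsilon})$.
\end{proof}

\begin{proof}[\bf The remaining terms, partial isometry, and intertwining property]
By \eqref{Sest}, for either sign of $I$,
\begin{equation}\label{der}
\del_r^l\del_\theta^\alpha\psi_t=\cI[b_{l\alpha}]\qquad\text{with}\qquad|b_{l\alpha}|_N\le C_{l\alpha N}\,t^{(1-\epsilon)|\alpha|}.
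\end{equation}
If $I\subset(-\infty,0)$, then $r/t\notin I$ on $\supp j$, and \eqref{ns} gives $\|J\psi_t\|_{\cH}=\|j\psi_t\|_{\cH_f}\to0$. Hence $\Omega_+$ exists and vanishes on $\cH_f^-$. In the rest of the proof $I\subset(0,\infty)$.

We first estimate the short-range term. For $r/t\in I$, \eqref{der} and \eqref{vdc} give
\[
|\del_r^l\del_\theta^\alpha J\psi_t|\le Cr^{-(n-1)/2}\,t^{-1/2+(1-\epsilon)|\alpha|},
\]
and $\psi_t$ is supported in $\theta\in U$. Substituting $r=tv$, we find
\[
\|F_tV^SJ\psi_t\|\le C\sum_{l,\alpha}t^{(1-\epsilon)|\alpha|}\Bigl(\int_{I\times U}|V_{l\alpha}(tv,\theta)|^2\,dv\,m(\theta)d\theta\Bigr)^{1/2},
\]
which is integrable by \eqref{S2}.

For the outer term, note that \eqref{HJk} and Lemma \ref{scale} imply
\begin{equation}\label{dtS}
|\del_tS-\tfrac12\rho^2|_N\le C_Nt^{-\epsilon}.
\end{equation}
By \eqref{ns}, the functions $\del_t\psi_t=\cI[-i(\del_tS)\hat u]$ and $\del_r^l\del_\theta^\alpha\psi_t$ are therefore $O((t+|r|)^{-N})$ for every $N$ when $r/t\notin I$. Now $E_t$ is a finite sum of these functions multiplied by time-independent coefficients, which are supported in $r\ge1/2$ and satisfy a bound of the form \eqref{S1}. Hence $\|(1-F_t)E_t\|=O(t^{-2})$. All three terms in \eqref{split} have integrable norm, so $\Omega_+$ exists.

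By \eqref{ns} again, $\|(1-j)\psi_t\|_{\cH_f}\to0$. This remains true for finite sums of our functions $u$ with $I\subset(0,\infty)$, and for such a sum
\[
\|\Omega_+u\|=\lim_{t\to\infty}\|j\psi_t\|_{\cH_f}=\|u\|.
\]
By density, $\Omega_+$ is isometric on $\cH_f^+$.

Finally, \eqref{dtS} shows that $S(t,\rho,\theta)-S(t-s,\rho,\theta)\to\frac12s\rho^2$ uniformly on $\Lambda\times\del M$ for each fixed $s$. Abbreviating $S(t,D_r,\theta)$ to $S(t)$, we conclude that
\[
e^{isH}\Omega_+u=\lim_{t\to\infty}e^{itH}Je^{-iS(t)}e^{i(S(t)-S(t-s))}u=\Omega_+e^{isP_f}u .
\]
This extends to $\cH_f^+$ by density. On $\cH_f^-$, which is invariant under $e^{isP_f}$, both sides vanish. Theorem \ref{main} is proved.
\end{proof}

\end{document}
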